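\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\sumint}{\sum\kern-1.25em\int}
\newcommand{\Pn}{\mathcal P}

\begin{document}

\title{Screened perturbation theory at five loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the pressure of massless $\phi^4$-theory in screened perturbation theory at every loop order, in the $m/T$ expansion truncated at $g^7$. The loop expansion of this truncation converges precisely when $m^2\ge g^2T^2/48$, and its limit is the weak-coupling result. We also extend the weak-coupling expansion itself. We obtain every term $g^n\log^kg$ with $k\geq1$ and $n-2k\le8$, which includes all logarithms through order $g^{10}$. The published coefficients of $g^7$ and $g^8\log g$ both require correction. The non-logarithmic terms from order $g^8$ onwards remain undetermined.
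\end{abstract}

\section{Introduction}

In 2009, Andersen, Kyllingstad and Leganger took the weak-coupling expansion of the pressure of massless $\phi^4$-theory to order $g^8\log g$ \cite{akl}, building on the $g^6$ result of Gynther \emph{et al.}\ \cite{gynther}. The renormalisation group also gives the leading logarithms $g^{2k+3}\log^kg$ \cite{bn} and the subleading ones $g^{2k+5}\log^kg$ \cite{akl}. To our knowledge this is as far as the expansion has been carried. Its successive orders differ widely unless $g$ is small.

\emph{Screened perturbation theory} (SPT), due to Karsch, Patk\'os and Petreczky \cite{karsch}, addresses this by expanding about massive particles. It has been worked out at three loops \cite{abs}, and at four loops in an $m/T$ expansion truncated at $g^7$ \cite{ak,talk}. The approximations are stable at these orders, but their behaviour at higher loop orders was left open.

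In the following we go beyond both calculations.
\begin{enumerate}
\item We give the $g^7$-truncated SPT pressure in closed form for any number of loops, and find its exact domain of convergence and its limit.
\item We sum the logarithms $g^{2k+7}\log^kg$ and $g^{2k+8}\log^kg$ for all $k\ge1$. The first members, $g^9\log g$ and $g^{10}\log g$, are the first logarithms sensitive to operators beyond $\phi^4$ in the effective theory.
\item We correct the $g^7$ and $g^8\log g$ coefficients of Ref.\ \cite{akl}.
\end{enumerate}
The method is the effective field theory of Braaten and Nieto \cite{bn}. Matching at the accuracy needed here has been carried out for other models in Refs.\ \cite{cgr,bcgs}. All numerically evaluated integrals are taken from the literature.

\section{Screened perturbation theory}

We use the Euclidean Lagrangian
\begin{equation}
\mathcal L=\frac12(\partial_\mu\Phi)^2+\frac12M^2\Phi^2+\frac{g^2}{24}\Phi^4 ,
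\label{eq:L}
\end{equation}
with $\overline{\rm MS}$ renormalisation at the scale $\mu$ in $d=3-2\epsilon$ spatial dimensions. SPT for the massless theory follows from the substitutions $g^2\to\delta g^2$ and $M^2\to(1-\delta)m^2$. The $L$-loop approximation, with mass insertions counted as loops, is the Taylor polynomial of degree $L-1$ in $\delta$, evaluated at $\delta=1$.

Let $\Pn$ be the pressure divided by $\pi^2T^4/90$, and define
\begin{equation}
\alpha=\frac{g^2}{(4\pi)^2},\quad m_T^2=\frac{2\pi^2T^2}{3},\quad
r=\frac{M^2}{m_T^2},\quad \rho=r+\alpha,\quad w=\frac{m^2}{m_T^2},\quad x=1-\frac\alpha w .
\end{equation}
Thus $\rho\, m_T^2=M^2+g^2T^2/24$ is the leading thermal mass squared. Unless otherwise stated we take $\mu=\mu_0\equiv4\pi e^{-\gamma}T$, where $\gamma$ is Euler's constant.

Count $M$ as order $gT$, and write $\Pn=\sum_n\Pn_n(\alpha,r)$ with $\Pn_n$ of order $g^n$ up to logarithms. A mass insertion acts as $-m^2\partial/\partial M^2$ and does not change $n$. The double expansion of Refs.\ \cite{ak,talk} is therefore obtained by expanding
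\begin{equation}
H(\delta)=\sum_{n\le7}\Pn_n\bigl(\delta\alpha,(1-\delta)w\bigr)
\end{equation}
in $\delta$. We call its $L$-loop approximation $\Pn^{(L)}$.

We shall find that each $\Pn_n$ is a finite sum of terms $\alpha^j\rho^\nu\log^k\rho$. Since $\rho\to w(1-x\delta)$, the binomial series gives $\Pn^{(L)}$ through the rule
\begin{equation}
\alpha^j\rho^\nu\log^k\rho\;\longrightarrow\;
\alpha^j\frac{\partial^k}{\partial\nu^k}\left[w^\nu\sum_{i=0}^{L-1-j}\binom\nu i(-x)^i\right],
\label{eq:rule}
\end{equation}
where an empty sum is zero. One calculation in the massive theory (\ref{eq:L}) therefore covers all loop orders.

\section{Free energy}

Integrating out the scale $T$ leaves the three-dimensional theory
\begin{equation}
\mathcal L_3=f+\frac12(\nabla\phi)^2+\frac12m_3^2\phi^2+\frac\lambda{24}\phi^4+\frac h{720}\phi^6+c\,\phi^2(\nabla\phi)^2+\cdots,
\end{equation}
which we renormalise in $\overline{\rm MS}$ at the scale $\Lambda$. We write
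\begin{equation}
\sigma=\frac{m_3^2}{m_T^2},\qquad a=\frac{\lambda}{(4\pi)^2T},\qquad p=-\frac{90f}{\pi^2T^3},
\end{equation}
so that $\Pn=p+S$, where $S$ is the sum of the soft vacuum graphs.

At $\Lambda=\mu_0$ the parameters are power series in $\alpha$ and $r$. At $\Lambda=\Lambda_s\equiv2m_T\sqrt\rho$ the soft graphs contain no large logarithms. All logarithms of $g$ thus come from the running between these scales, and they appear as powers of
\begin{equation}
t=\log\frac{\Lambda_s}{\mu_0}=\gamma+\frac12\log\frac\rho6 .
\label{eq:t}
\end{equation}

\subsection{Power counting}

We give $g^nt^k$ the \emph{weight} $n-2k$, and keep all terms of weight at most 8. If the coefficient of an operator with $2j$ gradients contains a term of weight $n$, we call $e=n+2j-2$ the \emph{excess} of that term. The excess is even, and it vanishes for the leading parts of $m_3^2$ and $\lambda$.

Hard loops contribute to a vertex with $2k\ge4$ legs at order $g^{2k}$ or higher. The momentum dependence of the self-energy starts at order $g^4$. The terms with $e\le4$ are therefore $m_3^2$ and $\lambda$ through relative order $g^4$, the $g^4$ correction to the kinetic term, and the leading parts of $c$ and $h$. Below we remove $c$ and the kinetic correction by field redefinitions.

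Now consider a graph with $\ell$ loops, $I$ lines and $N_v$ vertices, with excesses $e_i$ and $2j_i$ gradients. Its integral has dimension
\[
3\ell-2I+\sum_i2j_i=\ell+2+\sum_i(2j_i-2),
\]
because $\ell=I-N_v+1$. This has two consequences.

\emph{(i)} A soft vacuum graph at $\Lambda=\Lambda_s$ has weight $\ell+2+\sum_ie_i$. Terms with $e\ge6$ can therefore be dropped. So can graphs with more than six loops, and graphs containing $h$, which have $\ell\ge3$.

\emph{(ii)} A graph contributes to the running of an operator with $2j$ gradients only if its dimension is $2j$. This forces $\ell$ to be even. Integrating the evolution equation supplies one factor of $t$, so the induced term has excess $\ell-2+\sum_ie_i$. Running therefore never lowers the excess, and $h$ enters the running of the couplings only at two loops. For $f$, the induced term has weight $\ell+\sum_ie_i$, so $h$ can enter at two or four loops.

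\subsection{Hard contributions}

For unrescaled fields, the bare parameters and the vacuum counterterm are \cite{abs,ak}
\begin{align}
g_B^2&=g^2\left[1+\frac{3\alpha}{2\epsilon}+\Bigl(\frac9{4\epsilon^2}-\frac{17}{12\epsilon}\Bigr)\alpha^2\right],\qquad
M_B^2=M^2\left[1+\frac{\alpha}{2\epsilon}+\Bigl(\frac1{2\epsilon^2}-\frac5{24\epsilon}\Bigr)\alpha^2\right],\nonumber\\
\Delta\mathcal E&=\frac{M^4}{(4\pi)^2}\left[\frac1{4\epsilon}+\frac\alpha{8\epsilon^2}\right].
\end{align}
At $\mu=\mu_0$ the one-loop sum-integrals $I_n=\sumint_PP^{-2n}$ are, to the orders needed,
\begin{equation}
I_1=\frac{T^2}{12}(1+c_1\epsilon+u_1\epsilon^2),\qquad
I_2=\frac1{(4\pi)^2}\Bigl(\frac1\epsilon+u_2\epsilon\Bigr),\qquad
I_3=\frac{2\zeta(3)}{(4\pi)^4T^2}.
\end{equation}
With $Z_k=\zeta^{(k)}(-1)/\zeta(-1)$ and the Stieltjes constant $\gamma_1$,
\begin{align}
c_1&=2-2\gamma+2Z_1=4.815676,\qquad u_2=\tfrac{\pi^2}4-4\gamma_1-2\gamma^2=2.092309,\nonumber\\
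u_1&=\tfrac{\pi^2}4+4(1-\gamma)(1+Z_1)+2Z_2+2\gamma^2=14.186799 .
\end{align}

Two-loop sum-integrals factorise \cite{dns}. The sunset vanishes at zero momentum, and
\begin{align}
J&=\sumint_{QR}\frac1{Q^4R^2(Q+R)^2}=-\frac{I_2^2}{(d-2)(d-5)},\nonumber\\
J_0&=\sumint_{QR}\frac{q_0^2}{Q^6R^2(Q+R)^2}=\frac{(d-4)^2I_2^2}{(d-2)(d-5)(d-7)} .
\end{align}
The derivative of the static sunset with respect to the squared external momentum is then
\begin{equation}
J'=\Bigl(\frac4d-1\Bigr)J-\frac4dJ_0=-\frac\epsilon4\Bigl(1+\frac{19}6\epsilon+\cdots\Bigr)I_2^2 .
\end{equation}
At three loops we need Eq.\ (2.23) of Ref.\ \cite{gynther} and Eq.\ (2.15) of Ref.\ \cite{schroder}, the latter first computed in Ref.\ \cite{ak}. With $\Pi(P)=\sumint_QQ^{-2}(P+Q)^{-2}$, they read at $\mu=\mu_0$
\begin{align}
B&=\sumint_{PQ}\frac{\Pi(P)}{Q^4(P+Q)^2}=\frac{T^2}{8(4\pi)^4}\left[\frac1{\epsilon^2}+\frac{c_1+5/6}\epsilon+u_3\right],&u_3&=37.516244,\nonumber\\
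V&=\sumint_P\frac{\Pi(P)^2}{P^2}=-\frac{T^2}{4(4\pi)^4}\left[\frac1{\epsilon^2}+\frac{c_1-2/3}\epsilon+u_4\right],&u_4&=35.1837 .
\end{align}

We expand the one-particle irreducible graphs in $M^2$ and in the external momenta. The kinetic term acquires the factor $Z=1-g^4J'/6$. After this is scaled away, the bare mass, the quartic coupling $\lambda'$ and the mass-dependent part $\Delta\mathcal F$ of the hard free energy are given by
\begin{align}
Zm_{3,B}^2={}&M_B^2+\tfrac12g_B^2(I_1-M_B^2I_2+M^4I_3)-\tfrac14g_B^4I_1I_2+g^4M^2\bigl(\tfrac14I_2^2+\tfrac12I_1I_3+\tfrac12J\bigr)\nonumber\\
&+g^6\bigl(\tfrac18I_1I_2^2+\tfrac18I_1^2I_3+\tfrac14I_1J+\tfrac1{12}B+\tfrac14V\bigr),\label{eq:mB}\\
Z^2\lambda'/T={}&g_B^2-\tfrac32g_B^4I_2+3g^4M^2I_3+g^6\bigl(\tfrac34I_2^2+3J+\tfrac32I_1I_3\bigr),\label{eq:lB}\\
\Delta\mathcal F={}&\tfrac12M_B^2I_1-\tfrac14M_B^4I_2+\tfrac16M^6I_3-\tfrac14g_B^2M_B^2I_1I_2+\tfrac18g^2M^4(I_2^2+2I_1I_3)\nonumber\\
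&+g^4M^2\bigl(\tfrac18I_1I_2^2+\tfrac18I_1^2I_3+\tfrac1{12}B\bigr)+\Delta\mathcal E .\label{eq:FB}
\end{align}
The poles cancel in Eqs.\ (\ref{eq:lB}) and (\ref{eq:FB}). In particular,
\begin{equation}
\lambda'=g^2T\Bigl[1-\tfrac32\alpha u_2\epsilon+\bigl(\tfrac92-\tfrac{19}{72}\bigr)\alpha^2+3g^2I_3\,\rho\,m_T^2\Bigr].
\end{equation}
The pole left in Eq.\ (\ref{eq:mB}) is the three-dimensional counterterm $\lambda^2/[24(4\pi)^2\epsilon]$. We subtract it with the $\mathcal O(\epsilon)$ part of $\lambda$ included.

The remaining operators come from the one-loop determinant in a static background $W=g^2\Phi^2/2$. Its terms proportional to $I_3$ are $I_3[(\nabla W)^2/12+W^3/6]$, so
\[
c=\tfrac1{12}g^4TI_3,\qquad h'=15g^6T^2I_3 .
\]
The substitution $\phi\to\phi-c\phi^3/3$ has unit Jacobian in dimensional regularisation. Up to terms with $e\geq6$, it replaces $c\,\phi^2(\nabla\phi)^2$ by $-cm_3^2\phi^4/3-c\lambda\phi^6/18$. Hence
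\begin{equation}
\lambda=\lambda'-8cm_3^2,\qquad h=h'-40c\lambda=\frac{70}3\zeta(3)(4\pi)^2\alpha^3 .
\label{eq:h}
\end{equation}

Using $g^2I_3m_T^2=\zeta(3)\alpha/12$, we arrive at the parameters at $\Lambda=\mu_0$:
\begin{align}
\sigma&=\rho+c_1\alpha^2+\sigma_3,\qquad \sigma_3=c_2\alpha^3+\tfrac{89}{144}\alpha^2r+\tfrac1{24}\zeta(3)\alpha\rho^2,\label{eq:sigma}\\
a&=\alpha+\tfrac{305}{72}\alpha^3+\tfrac7{36}\zeta(3)\alpha^2\rho,\label{eq:a}\\
p&=1-\tfrac54\alpha-\tfrac52r+p_2\alpha^2+p_3\alpha^3-\tfrac52c_3\alpha^2r-\tfrac5{144}\zeta(3)(\rho^3-\alpha^3).\label{eq:p}
\end{align}
The constants are
\begin{align}
c_2&=\tfrac54u_1-\tfrac{29}{24}c_1+\tfrac52u_2+\tfrac{89}{144}+\tfrac14u_3-\tfrac32u_4=-25.6331,\nonumber\\
c_3&=-\tfrac14u_1-\tfrac5{24}c_1-\tfrac12u_2+\tfrac14u_3=3.78294 .
\end{align}
The massless coefficients $p_2=9.45199$ and $p_3=101.7134$ are Eqs.\ (2.28) and (2.29) of Ref.\ \cite{gynther}, minimally subtracted and evaluated for one field at the scale $\mu_0$.

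\subsection{Soft contributions}
\label{sec:soft}

Let $E$ be the vacuum energy density of three-dimensional $\phi^4$-theory, so that $S=-20\sqrt6\,\pi\sigma^{3/2}E/m_3^3$. With $z=\log(\Lambda/2m_3)$, the graphs through six loops give
\begin{align}
S={}&\tfrac{5\sqrt6}3\sigma^{3/2}-\tfrac{15}2a\sigma-10\sqrt6\,a^2\sigma^{1/2}\bigl(z+\tfrac98-\log2\bigr)-\tfrac{15}8a^3\bigl[4(\pi^2-4)z+K_3\bigr]\nonumber\\
&+10\sqrt6\,a^4\sigma^{-1/2}\Bigl[\bigl(z+\tfrac18-\log2\bigr)^2+K_4\Bigr]+a^5\sigma^{-1}\bigl[K_5-15(\pi^2-4)z\bigr].
\label{eq:S}
\end{align}
The first line is the known four-loop result \cite{gynther,akl}, with
\[
K_3=-4+16\log2-42\zeta(3)+\pi^2(1+2\log2).
\]
The $z$-dependence of the second line follows from $\Lambda$-independence. Since $d\sigma/d\log\Lambda=4a^2$ \cite{bn}, the term $S_n$ of order $a^n$ obeys $\partial_zS_n=-4a^2\,\partial_\sigma S_{n-2}|_\Lambda$ for $n\geq4$.

We take the two remaining constants from Appendix D of Sberveglieri, Serone and Spada \cite{sss}. They expand $E/m_3^3$ for $N$ fields at $\Lambda=m_3$, in powers of $\bar g=\lambda/24m_3=4\pi a/\sqrt{24\sigma}$. At $N=1$ the five- and six-loop terms are\footnote{The six-loop coefficient is a quintic in $N$ that vanishes at $N=0$ and $N=-2$. We use the coefficients of $N$, $N^2$ and $N^3$ from Ref.\ \cite{sss}: $1.74385\times10^{-3}$, $-7.97\times10^{-6}$ and $-5.43315\times10^{-4}$. The $N^5$ coefficient comes from the ring diagrams evaluated with the large-$N$ mass. It equals $8\pi^{-6}(R/512-\pi^4/40960+1/768)=2.681\times10^{-6}$, with $R$ as in Eq.\ (\ref{eq:BN}). The zero at $N=-2$ then fixes the $N^4$ coefficient to be $-4.632\times10^{-5}$.}
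$-0.019218276\,\bar g^4+0.0011489\,\bar g^5$. Comparison with Eq.\ (\ref{eq:S}) at $z=-\log2$ gives
\begin{equation}
K_4=3.63684,\qquad K_5=-80.66 .
\end{equation}

Eq.\ (3.26) of Ref.\ \cite{akl} gives $K_4=2.95594$ instead, so we must decide between the two values. With group factors restored, the five-loop term in that equation contributes $-(\lambda/4\pi m_3)^4B_N/288$ to $4\pi E/(Nm_3^3)$, where
\begin{align}
B_N={}&s\left[\frac{N^2+6N+20}{12}R+\frac{5N+22}3C\right]+s^2\left[\bar z^2+D-\frac{\pi^2(N+8)}{24}\right]-\frac34s^3(\bar z-1)+\frac9{64}s^4,\nonumber\\
R={}&\tfrac12\pi^2\log2-\tfrac94\zeta(3),\qquad D=-1+6\log\tfrac23+5\log^22+5\,{\rm Li}_2(\tfrac14).
\label{eq:BN}
\end{align}
Here $s=(N+2)/3$ and $\bar z=z+\frac12-\log2$. The constant $R$ comes from the ring of four bubbles, and $\bar z^2+D$ from the graph with two sunsets. The last three terms come from tadpole insertions.

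The only numerical input is $C$, the value of the tetrahedron with two opposite edges doubled. Ref.\ \cite{akl} has $C=0.443166$. The series of Ref.\ \cite{sss} gives $C=0.518822$, both at $N=1$ and for $N\to0$.

A second source is Nickel's evaluation of two-point graphs, tabulated by Kastening \cite{kast}. Let $\bar m^2$ be the full inverse propagator at zero momentum, and let $y=\lambda/4\pi\bar m$. For $N\to0$ those tables give
\begin{align}
m_3^2/\bar m^2&=1+\tfrac13y+\tfrac19y^2\bigl[\log(\Lambda/3\bar m)+\tfrac12\bigr]-0.0707369\,y^3+0.029918\,y^4+\cdots,\nonumber\\
4\pi\langle\phi^2\rangle/N\bar m&=-1-0.0159823\,y^2+0.0075704\,y^3-0.0049369\,y^4+\cdots .
\end{align}
We eliminate $\bar m$ at $\Lambda=m_3$. The coefficient of $(\lambda/4\pi m_3)^4$ in $4\pi\langle\phi^2\rangle/Nm_3$ is then $0.006224$. Since $\langle\phi^2\rangle=2\,\partial E/\partial m_3^2$, this must equal $(B_0+\partial_zB_0)/288$. At $\Lambda=m_3$, Eq.\ (\ref{eq:BN}) gives $B_0=0.26614+44C/9$ and $\partial_zB_0=-1.01004$. Hence $C=0.5188$, which confirms the value from Ref.\ \cite{sss}.

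\subsection{Evolution}

In a constant background with potential $U(\phi)$, the only divergent two-loop graph is the sunset. It contributes $-(U''')^2\log\Lambda/[12(4\pi)^2]$ to the effective potential. The divergence is logarithmic and so needs no gradient counterterms. Therefore
\begin{equation}
\frac{dU}{d\log\Lambda}=\frac{(\lambda\phi+h\phi^3/6)^2}{12(4\pi)^2},\qquad\text{and in particular}\qquad
\frac{d\lambda}{d\log\Lambda}=\frac{2\lambda h}{3(4\pi)^2}.
\end{equation}

It remains to find the running of $f$. Two-loop vacuum graphs are products of one-loop integrals, which have no poles at $d=3$. At four loops there is the known term proportional to $\lambda^3$ \cite{bn,akl}, and dimensional analysis allows one more, $h\lambda m_3^2$.

In every four-loop vacuum graph with one $h$ and one $\lambda$, at least two legs of the $h$ vertex close on each other. The graph thus contains a one-loop tadpole as a factor. The overall counterterm of a factorised graph is proportional to the product of those of its factors, so it vanishes here. Beyond four loops, only graphs without $h$ could reach weight 8, and these have no overall divergence.

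With Eq.\ (\ref{eq:h}), the complete system at our accuracy is
\begin{equation}
\frac{d\sigma}{d\log\Lambda}=4a^2,\qquad
\frac{da}{d\log\Lambda}=\eta\,\alpha^3a,\qquad
\frac{dp}{d\log\Lambda}=\frac{15\pi^2}2a^3,\qquad \eta=\frac{140}9\zeta(3).
\label{eq:rg}
\end{equation}

\subsection{The massive pressure}

Through order $g^7$ we can stay at $\Lambda=\mu_0$, where $z=-t-\frac12\log(\sigma/\rho)$. Inserting Eqs.\ (\ref{eq:sigma})--(\ref{eq:p}) into $\Pn=p+S$ gives $\Pn_0=1$, $\Pn_1=0$ and
\begin{align}
\Pn_2&=-\tfrac54\alpha-\tfrac52r,\qquad \Pn_3=\tfrac{5\sqrt6}3\rho^{3/2},\qquad \Pn_4=p_2\alpha^2-\tfrac{15}2\alpha\rho,\nonumber\\
\Pn_5&=10\sqrt6\,\alpha^2\rho^{1/2}(t+\kappa-1),\nonumber\\
\Pn_6&=\alpha^3\bigl[\tfrac{15}2(\pi^2-4)t+q\bigr]-\tfrac52c_3\alpha^2r-\tfrac5{144}\zeta(3)(\rho^3-\alpha^3),\nonumber\\
\Pn_7&=\tfrac{5\sqrt6}2\rho^{1/2}\sigma_3+10\sqrt6\,\alpha^4\rho^{-1/2}\bigl[(t+\kappa)^2+K_4\bigr].
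\label{eq:Pn}
\end{align}
Here
\[
\kappa=\tfrac14c_1-\tfrac18+\log2=1.772066,\qquad q=p_3-\tfrac{15}2c_1-\tfrac{15}8K_3=102.8038 .
\]
For another scale $\mu=\mu_0e^v$, the four-dimensional renormalisation group tells us to substitute
\begin{equation}
\alpha\to\alpha\bigl[1-3v\alpha+(9v^2+\tfrac{17}3v)\alpha^2\bigr],\qquad
r\to r\bigl[1-v\alpha+(2v^2+\tfrac56v)\alpha^2\bigr].
\label{eq:mu}
\end{equation}
One then adds the vacuum term $\frac54vr^2(1-v\alpha)$ and re-expands.

\section{The tadpole mass}
\label{sec:tadpole}

The prescription of Refs.\ \cite{abs,talk} is $m^2=g^2\,\partial\mathcal F/\partial(m^2)$, with the inserted mass held fixed. In our variables it reads
\begin{equation}
\frac w\alpha=-\frac25\,\frac{\partial\Pn}{\partial r},
\label{eq:gap}
\end{equation}
where the right-hand side is truncated by the rule (\ref{eq:rule}). Together with Eq.\ (\ref{eq:Pn}), this gives the gap equation at every loop order.

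For small $\alpha$ it has a solution with $|x|\le\frac12$, whatever the loop order. To see this, note that before truncation the right-hand side is analytic in $\delta$ for $|\delta|\le\frac32$ and $|x|\le\frac12$. By Eq.\ (\ref{eq:Pn}) it equals $1+\mathcal O(\alpha^{1/2})$ uniformly in this region. Cauchy's estimate shows that all its Taylor polynomials at $\delta=1$ obey a bound of the same form, independent of their degree. The left-hand side runs from $\frac23$ to $2$ as $x$ runs from $-\frac12$ to $\frac12$. The two sides must therefore cross.

\section{Results}

\subsection{Five loops and beyond}

Eqs.\ (\ref{eq:rule}) and (\ref{eq:Pn}) give $\Pn^{(L)}$ for all $L$. The first new order is the coefficient of $\delta^4$ in $H$. With $t_w=\gamma+\frac12\log(w/6)$, it is
\begin{align}
\Pn^{(5)}-\Pn^{(4)}={}&\tfrac{5\sqrt6}{128}w^{3/2}x^4-\tfrac{5\sqrt6}4\alpha^2w^{1/2}x^2(t_w+\kappa-1)-\tfrac{15}4(\pi^2-4)\alpha^3x\nonumber\\
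&-\sqrt6\,w^{1/2}\Bigl[\tfrac54\bigl(c_2-\tfrac{89}{144}\bigr)\alpha^3x-\tfrac{445}{768}\alpha^2wx^2+\tfrac{25}{768}\zeta(3)\alpha w^2x^3\Bigr]\nonumber\\
&+10\sqrt6\,\alpha^4w^{-1/2}\bigl[(t_w+\kappa)^2+K_4\bigr].
\end{align}
For $m^2=g^2T^2/24$ we have $x=0$, and only the last line survives. This is the part of the weak-coupling $g^7$ term that four-loop SPT does not contain.

We now let $L\to\infty$ at fixed $g$ and $m$. If $x=0$, then $H$ is a polynomial. Otherwise its only finite singularity is at $\delta=1/x$. The coefficient of $\delta^n$ in $(1-x\delta)^\nu\log^k(1-x\delta)$ is
\[
x^n\frac{\partial^k}{\partial\nu^k}\frac{\Gamma(n-\nu)}{\Gamma(-\nu)\,n!}=\mathcal O\bigl(|x|^nn^{-\nu-1}\log^kn\bigr).
\]
The term $\alpha^4\rho^{-1/2}t^2$ in $\Pn_7$ therefore dominates, and
\begin{equation}
\Pn^{(L+1)}-\Pn^{(L)}=\frac{5\sqrt6}2\,\frac{\alpha^4}{\sqrt w}\,\frac{x^{L-4}\log^2L}{\sqrt{\pi L}}\left[1+\mathcal O\Bigl(\frac1{\log L}\Bigr)\right].
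\label{eq:largeL}
\end{equation}
The substitution (\ref{eq:mu}) does not alter this leading behaviour.

Note that $x<1$ always. For $|x|<1$ the series converges to $H(1)$, and for $x<-1$ its terms are unbounded. At $x=-1$ the terms tend to zero and $\delta=1$ is a regular point of $H$, so the series converges to $H(1)$ by Fatou's theorem. We conclude that
\begin{equation}
\lim_{L\to\infty}\Pn^{(L)}\ \text{ exists if and only if }\ m^2\ge\frac{g^2T^2}{48},
\qquad\text{and then}\quad \lim_{L\to\infty}\Pn^{(L)}=\sum_{n\le7}\Pn_n(\alpha,0).
\end{equation}
The limit is independent of $m$, and it is the weak-coupling expansion through $g^7$. The convergence is uniform for $|x|\le\frac12$. The same limit is therefore reached with the $L$-dependent tadpole masses of Sec.\ \ref{sec:tadpole}.

\subsection{The weak-coupling expansion}

We set $r=0$, so that $t=\gamma+\frac12\log(\alpha/6)$. We also define $\xi=4\alpha t$ and $Y=1+\xi$, both of weight zero. Integrating Eq.\ (\ref{eq:rg}) from $\mu_0$ to $\Lambda_s$ gives
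\begin{align}
\sigma/\alpha&=Y+c_1\alpha+\alpha^2\bigl(\tilde c+2b\xi+\tfrac14\eta\xi^2\bigr),\qquad
a/\alpha=1+\alpha^2\bigl(b+\tfrac14\eta\xi\bigr),\nonumber\\
p&=p(\mu_0)+\tfrac{15\pi^2}8\alpha^2\Bigl[\xi+\alpha^2\bigl(3b\xi+\tfrac38\eta\xi^2\bigr)\Bigr],
\end{align}
where
\[
\tilde c=c_2+\tfrac1{24}\zeta(3)=-25.5830,\qquad b=\tfrac{305}{72}+\tfrac7{36}\zeta(3)=4.469844 .
\]
We insert this into Eq.\ (\ref{eq:S}) with $z=-\frac12\log(\sigma/\alpha)$, and expand in $\alpha$ at fixed $\xi$. Up to terms of weight 9 or more,
\begin{equation}
\Pn=1-\tfrac54\alpha+\sum_{n=3}^8\alpha^{n/2}Q_n,
\end{equation}
with
\begin{align}
Q_3&=\tfrac{5\sqrt6}3Y^{3/2},\qquad Q_4=p_2-\tfrac{15}2+\tfrac{15}8(\pi^2-4)\xi,\nonumber\\
Q_5&=10\sqrt6\,Y^{1/2}\bigl(\kappa-1+\tfrac12\log Y\bigr),\qquad Q_6=q+\tfrac{15}4(\pi^2-4)\log Y,\nonumber\\
Q_7&=\tfrac{5\sqrt6}2Y^{1/2}\bigl(\tilde c+2b\xi+\tfrac14\eta\xi^2\bigr)+10\sqrt6\,Y^{-1/2}\Bigl[\bigl(\kappa+\tfrac12\log Y\bigr)^2+K_4\Bigr],\nonumber\\
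Q_8&={\rm const}+\tfrac{15}8\bigl[3(\pi^2-4)b-\eta\bigr]\xi+\tfrac{15}{64}(3\pi^2-16)\eta\xi^2\nonumber\\
&\qquad+Y^{-1}\Bigl[K_5+\tfrac{15}4(\pi^2-4)(c_1+2\log Y)\Bigr].
\label{eq:Q}
\end{align}
The constant in $Q_8$ contains the unknown five-loop term in $p(\mu_0)$. It multiplies no logarithm. Eq.\ (\ref{eq:Q}) thus determines every term $g^n\log^kg$ with $k\ge1$ and $n-2k\le8$. The functions $Q_3$ and $Q_5$ are the sums of Refs.\ \cite{bn,akl}.

Expanding in $\xi$, with $\alpha=\alpha(\mu_0)$, we find
\begin{align}
\Pn={}&1-\tfrac54\alpha+\tfrac{5\sqrt6}3\alpha^{3/2}+1.95199\,\alpha^2+\sqrt6\,\alpha^{5/2}(10t+7.72066)+\alpha^3(44.0220\,t+102.804)\nonumber\\
&+\sqrt6\,\alpha^{7/2}\bigl(10t^2+35.4413\,t+3.813\bigr)+\alpha^4\bigl(88.0441\,t+C_8\bigr)\nonumber\\
&-\sqrt6\,\alpha^{9/2}\bigl(\tfrac{20}3t^3+15.4413\,t^2+103.18\,t+C_9\bigr)\nonumber\\
&-\alpha^5\bigl(176.088\,t^2-524.8\,t+C_{10}\bigr)+\mathcal O(g^{11}\log^4g),
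\label{eq:final}
\end{align}
where $C_8$, $C_9$ and $C_{10}$ are undetermined pure numbers. The coefficients of $\alpha^{9/2}t$ and $\alpha^5t$ are, respectively,
\begin{align}
&5\sqrt6\,\bigl[\tilde c+4b+8\kappa-4\kappa^2-4K_4\bigr],\nonumber\\
&\tfrac{15}2(\pi^2-4)(3b+4-2c_1)-\tfrac{15}2\eta-4K_5 .
\end{align}

Eq.\ (\ref{eq:final}) agrees with Ref.\ \cite{gynther} through order $g^6$. Its logarithms at order $g^7$ agree with Eq.\ (3.28) of Ref.\ \cite{akl}. It differs from that paper in two places.

The first is the constant $3.813$ at order $g^7$, which would be $-3.235$ with the inputs of Ref.\ \cite{akl}. Of the difference, $6.809$ is due to the integral $C$ of Sec.\ \ref{sec:soft}. The other $0.239$ is due to the numerical constant in $V$, which is $-38.5309$ in Ref.\ \cite{schroder} but $-38.4672$ in Ref.\ \cite{akl}. With the latter value, Eq.\ (\ref{eq:sigma}) reproduces the three-loop mass of Ref.\ \cite{akl} at $\Lambda=\mu$.

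The second is the $g^8\log g$ term. At $\mu=2\pi T$, Eqs.\ (\ref{eq:mu}) and (\ref{eq:final}) give the free-energy contribution
\begin{equation}
\mathcal F_{g^8\log g}=\frac{(4-\pi^2)\,g^8T^4}{192(4\pi)^6}\,\bigl[9(\log2-\gamma)+2\bigr]\log g .
\end{equation}
The coefficient quoted in Ref.\ \cite{akl} is the first term in the bracket. The second term, which is almost twice as large, is the logarithm in the six-loop part of Eq.\ (\ref{eq:S}). It cannot be absent: the four-loop soft term contains $\lambda^3\log m_3$, and $m_3^2$ has a correction of relative order $g^2\log g$.

\section{Summary and outlook}

We have obtained the $g^7$-truncated SPT pressure at all loop orders. As the number of loops grows, it either diverges or returns to the weak-coupling series. The stability seen at two to four loops therefore does not signal convergence to a different, resummed value. To reach such a value, one would have to raise the order of the $m/T$ expansion along with the number of loops. Our analysis does not decide whether that sequence converges.

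We have also corrected the weak-coupling pressure at orders $g^7$ and $g^8\log g$, and determined all its logarithms through order $g^{10}$. These are results for the coefficients of an asymptotic series. At moderate coupling, the accuracy of Eq.\ (\ref{eq:final}) is still limited by the unknown $C_8$.

The only missing ingredient of $C_8$ is the five-loop hard free energy, while $C_9$ requires the four-loop mass parameter. The methods that recently completed the $g^6$ pressure of Yang--Mills theory \cite{ym} may bring these within reach.

\end{document}
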